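\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\oM{{\overline{\mathcal{M}}}}
\def\oK{{\overline{\mathcal{K}}}}
\def\oS{{\overline{\mathcal{S}}}}
\def\oO{{\overline{\mathcal{O}}}}
\def\C{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\d{\partial}
\def\e{\epsilon}
\def\vt{\vartheta}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{From the $1/12$-axiom to Zwiebach invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite-dimensional cyclic dGBV algebra with the $1/12$-axiom extends, in all genera, to vertex-like Zwiebach invariants. Their existence was conjectured by Losev, Shadrin and Shneiberg. No Hodge decomposition is needed. When there is one, the induced Gromov-Witten potential is the sum over trivalent graphs. We also prove a converse to the theorem of Losev and Shadrin: the $1/12$-axiom is equivalent to the Getzler relation for a certain enlargement of the algebra.
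\end{abstract}

\maketitle

\section{Pre-introduction}

In~\cite{ls}, Losev and Shadrin extended the Barannikov-Kontsevich solution of the WDVV equation~\cite{bk} to a sum over trivalent graphs of any genus. Their main theorem says that this sum satisfies the Getzler relation~\cite{g1} if the underlying Hodge dGBV algebra obeys the $1/12$-axiom. Losev, Shadrin and Shneiberg~\cite{lss} then added descendants and obtained all tautological relations. Shadrin~\cite{s} identified the potential with a Givental transform of a topological field theory. Dotsenko, Shadrin and Vallette~\cite{dsv} interpreted the axioms in terms of stabilizers of such theories in genera $0$ and $1$.

These results concern correlators and cohomology classes. The explanation proposed in~\cite{ls} is a stronger statement: the algebra should extend to a factorizable system of differential forms, called Zwiebach invariants, from which the sum over graphs is induced. Whether this requires further conditions on the algebra was left open in~\cite{ls}. In~\cite{lss} the required systems were named \emph{vertex-like}, and their existence was conjectured.

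We prove that they exist and that no further condition arises in any genus. There is a canonical holomorphic solution with logarithmic poles, which is vertex-like with respect to all cohomology classes, tautological or not (Theorem~\ref{t1}). It can be deformed to a smooth solution, which satisfies all axioms of~\cite{ls,lss} and is vertex-like with respect to monomials in $\psi$- and $\kappa$-classes (Theorem~\ref{t2}). In the Hodge case both solutions induce the sum over graphs (Theorem~\ref{t3}).

The hypothesis is also exact. The Getzler relation can fail without the $1/12$-axiom, and every failure of the axiom is detected in this way (Theorem~\ref{t4}). The proof uses an algebra for which the two sides of the axiom are equal and non-zero; the lack of such examples was noted in~\cite{s}.

Several tools are borrowed. In genus $0$, logarithmic forms were used by Getzler~\cite{g0} and Vaintrob~\cite{v}, and existence up to homotopy follows from the formality theorem of Giansiracusa and Salvatore~\cite{gs}. Our restriction of singular forms to the boundary and the logarithmic Poincar\'e lemma follow Dupont, Panzer and Pym~\cite{dpp1,dpp2}. The recursion by the $\d\bar\d$-lemma imitates the Tian-Todorov argument, but takes place on the moduli spaces of curves.

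All algebras here are finite-dimensional. We do not treat polyvector fields, where traces need regularization; for that problem see~\cite{cl,lw}.

\section{Introduction}

\subsection{Cyclic dGBV algebras}
Let $H$ be a finite-dimensional supercommutative unital $\C$-algebra with an even functional $\int$ such that $(a,b)=\int ab$ is non-degenerate. To avoid signs, we extend scalars by odd constants and take the inputs of multilinear maps to be even. The letter $\e$ denotes an odd constant, and $1$-forms are odd as well.

We call $H$ a \emph{cyclic dGBV algebra} if it has odd operators $Q,G_-$ with $Q^2=G_-^2=[Q,G_-]=0$, such that $\e Q$ is a skew-adjoint derivation, $\e G_-$ is self-adjoint, and
\begin{multline}\label{7t}
G_-(abc)=G_-(ab)c+G_-(ac)b+G_-(bc)a\\
-G_-(a)bc-G_-(b)ac-G_-(c)ab.
\end{multline}
In particular, $G_-1=0$. The \emph{$1/12$-axiom} is the vanishing of
\begin{equation}
\alpha_H(h)=\str(G_-\circ h\cdot)-\tfrac1{12}\str(G_-(h)\cdot).
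\end{equation}

For the construction of smooth forms we assume that $1\notin QH+G_-H$, as is the case in~\cite{lss}. We fix a graded hyperplane $H'\supset QH+G_-H$ with $H=\C1\oplus H'$, and put $Z=H'\cap\ker G_-$. This is needed only for the unit axiom (Z5) below. If that axiom is dropped, one takes $H'=H$.

\subsection{Hodge decomposition}
A \emph{Hodge decomposition} is an odd operator $G_+$ with the following properties: $\e G_+$ is self-adjoint; $G_+^2=[G_+,G_-]=0$; the operator $\Pi_0=\Id-[Q,G_+]$ is a projector; $Q$ and $G_\pm$ vanish on $H_0=\Pi_0H$; and $G_-$ is acyclic on $H_4=\ker\Pi_0$. Choosing a basis $e_\alpha,G_-e_\alpha$ of $G_+H$, one recovers the definition of~\cite{ls}. If $H_0\neq0$, then $1$ is not $Q$-exact, so $1\notin H_4$ and our assumption on the unit holds.

The operator $K=G_-G_+$ is even and self-adjoint, and
\begin{equation}\label{K}
[Q,K]=-G_-,\qquad K(\ker G_-)=0,\qquad G_-K=K^2=0.
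\end{equation}
The potential $F_g$ of~\cite{ls} is the sum over connected trivalent graphs with $g$ loops, with weights $1/|\Aut|$. One puts $\int abc$ at the vertices, $K$ at the edges, and a general element of $H_0$ at the leaves.

\subsection{Graphs}
We always assume $2g-2+n>0$. A stable graph $\Gamma$ defines the gluing map $\xi_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$. Let $C_{g,n}$ be forms with values in $(H^{\otimes n})^*$, and let $B_1,\dots,B_l$ be even self-adjoint operators, one for each edge. We denote by $C_\Gamma(B_1,\dots,B_l)$ the exterior product of the forms at the vertices, contracted with the bivectors of the $B_j$. Loops give supertraces.

We denote by $\omega_{g,n}$ the topological field theory of $H$. It is the contraction of the tensors $\int abc$ over any trivalent graph of type $(g,n)$, with $\Id$ at all edges.

\subsection{Spaces and forms}\label{forms}
Let $\mathbb T_i$ be the tangent line at the $i$-th marked point. Let $X_{g,n}$ be the fiber product over $\oM_{g,n}$ of the bundles $\mathbb P(\mathbb T_i\oplus\mathcal O)$. It is a compact K\"ahler orbifold. It has a normal crossing divisor $D$, consisting of the preimage of the boundary and of the zero and infinity sections $0_i,\infty_i$. All our forms are smooth on the complement of $D$.

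The Kimura-Stasheff-Voronov space $\oK_{g,n}$ is the real oriented blow-up of $\oM_{g,n}$ along the boundary. The space $\oS_{g,n}$ is the bundle over it of tangent directions at the marked points.

In an orbifold chart we use coordinates $q_e,x_j$ on $\oM_{g,n}$, where $q_e=0$ are the branches of the boundary, and fiber coordinates $v_i$ on $\mathbb T_i$. Let $f$ run over the $q_e$ and $v_i$. A form is \emph{admissible} if its coefficients in the frame
\begin{equation}\label{frame}
d\log|f|,\quad d\arg f,\quad dx_j,\quad d\bar x_j
\end{equation}
are locally polynomials in the $\log|f|$ over the smooth functions on $\oS_{g,n}$. Smooth forms on $\oS_{g,n}$ are admissible. So are \emph{logarithmic forms}, by which we mean holomorphic forms on $X_{g,n}$ with logarithmic poles along $D$. Over a chart, these are the polynomials in $df/f$ and $dx_j$ with coefficients holomorphic in $(q,x)$.

Let $P_e$ be the operator that sets $|q_e|=0$ in the smooth coefficients, keeping the logarithms and the frame. It is well defined, since it extracts the non-decaying part of the expansion at $|q_e|=0$. The $P_e$ are commuting projectors and commute with $d$. We put $P_I=\prod_{e\in I}P_e$.

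Suppose that the branch $q_e=0$ corresponds to a one-edge graph $\Gamma$. Its normal bundle is the product of the two tangent lines at the node: for the smoothing $xy=q$ we identify $\d_q$ with $\d_x\otimes\d_y$. Let $v',v''$ be the tangent vectors at the node. Applying $P_e$ and substituting $q_e=v'v''$, we obtain a coordinate-independent map $\sigma_\Gamma^*$ to the admissible forms on $X_\Gamma=\prod_vX_{g(v),n(v)}$. On smooth forms it is the pull-back under the usual gluing map of the spaces $\oS_{g,n}$.

Under the forgetful map $\pi$, the $q_e$ and $v_i$ pull back to monomials times units. So $\pi^*$, like $\sigma_\Gamma^*$, preserves admissible, smooth and logarithmic forms.

\subsection{Zwiebach invariants}
We consider two versions: the \emph{smooth} one, with $\vt(f)=\frac1{2\pi}d\arg f$, and the \emph{logarithmic} one, with $\vt(f)=\frac1{2\pi i}df/f$. Zwiebach invariants of $H$ are even $(H^{\otimes n})^*$-valued forms $C_{g,n}$ of the respective kind, subject to the following axioms.
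\begin{itemize}
\item[(Z1)] $C_{g,n}$ is $S_n$-equivariant.
\item[(Z2)] $(d+Q)C_{g,n}=0$.
\item[(Z3)] In each chart $C_{g,n}=\tilde C_{g,n}\circ\prod_i(1+\vt(v_i)G_-^{(i)})$. Here $\tilde C_{g,n}$ does not involve the $v_i$, and $G_-^{(i)}$ acts on the $i$-th input.
\item[(Z4)] $\sigma_\Gamma^*C_{g,n}=C_\Gamma(\Id)$ for each one-edge graph $\Gamma$.
\item[(Z5)] $C_{g,n+1}(a_1,\dots,a_n,1)=\pi^*C_{g,n}(a_1,\dots,a_n)$.
\item[(Z6)] $C_{0,3}(a_1,a_2,a_3)=\int\prod_i(a_i+\vt(w_i)G_-a_i)$.
\end{itemize}
In (Z6), $z_1,z_2,z_3$ are the marked points, $w_1=v_1\frac{z_2-z_3}{(z_1-z_2)(z_1-z_3)}$, and $w_2,w_3$ are obtained cyclically. It follows that
\begin{equation}\label{two}
C_{0,3}(a,b,1)=\bigl(a,(1+\vt(w_1w_2)G_-)b\bigr),\qquad w_1w_2=\frac{v_1v_2}{(z_1-z_2)^2}.
\end{equation}
The smooth version is the definition of~\cite{ls,lss} with the multiplication prescribed.

We call a system \emph{strict} if $dC=QC=0$, and write $C^{(k)}$ for its component of degree $k$. By (Z3), on inputs from $\ker G_-$ the forms descend to the moduli space of curves and can be integrated over it.

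\section{Existence of Zwiebach invariants}

\subsection{Logarithmic forms}
A logarithmic form is locally integrable. We call it \emph{$\d$-exact} if it is $\d$-exact as a current.

\begin{theorem}\label{t1}
For a cyclic dGBV algebra $H$ the following are equivalent:
\begin{itemize}
\item[(a)] $H$ satisfies the $1/12$-axiom;
\item[(b)] $H$ has strict logarithmic Zwiebach invariants;
\item[(c)] $H$ has strict smooth Zwiebach invariants.
\end{itemize}
In this case there is exactly one system $C$ as in \textup{(b)} with $C^{(k)}$ $\d$-exact for all $k>0$. It is vertex-like:
\begin{equation}\label{vl}
\int_{\mathcal M_{g,n}}C^{(k)}_{g,n}(a_1,\dots,a_n)\wedge\tau=0,\qquad k>0,
\end{equation}
for all $a_i\in\ker G_-$ and all closed smooth forms $\tau$ of pure type on $\oM_{g,n}$.
\end{theorem}

\subsection{Smooth forms}\label{reps}
Since $\oK_{g,n}$ has a boundary, the integrals~\eqref{vl} depend on the forms that represent cohomology classes. We fix them as follows.

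Choose Hermitian metrics on the $\mathbb T_i$ compatible with permutations and gluing maps. They exist by induction on dimension: extend from the boundary and symmetrize. Let $\psi_i$ be the Chern form of $\mathbb T_i^*$.

Consider a monomial $\psi^{\mathbf d}=\prod\psi_i^{d_i}$ together with inputs, each of which equals $1$ or lies in $Z$. We call these data \emph{reduced} if $d_i\ge2$ whenever $a_i=1$. In this case, and for $(g,n)=(0,3),(1,1)$, we use the product of the Chern forms. Otherwise some unit input, say the last one, has exponent $0$ or $1$. We then use recursively the standard expressions
\begin{equation}\label{sd}
\pi^*\psi^{\mathbf d}+\sum_{i:\,d_i>0}D_i\wedge\pi^*(\psi^{\mathbf d}/\psi_i)
\qquad\text{and}\qquad
\psi_{n+1}\wedge\pi^*\psi^{\mathbf d},
\end{equation}
respectively. Here $D_i$ is any closed form representing the divisor where the points $i$ and $n+1$ collide. As in~\cite{lss}, $\kappa$-classes are encoded by additional unit inputs.

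\begin{theorem}\label{t2}
If $H$ satisfies the $1/12$-axiom, then it has strict smooth Zwiebach invariants $C^{sm}$ that satisfy~\eqref{vl} for all monomials $\tau$ in $\psi$- and $\kappa$-classes, represented as above. On inputs from $\ker G_-$, the form $C^{sm}_{g,n}$ has no components of degree greater than $3g-3+n$.
\end{theorem}

In particular, the integral over the fundamental cycle vanishes unless $(g,n)=(0,3)$, which is the condition imposed in~\cite{ls}.

\section{Hodge case and Getzler relation}

\subsection{Induced invariants}
In~\cite{ls,lss}, induction attaches a cylinder at each node, and integration over this cylinder gives the operator $K$. Accordingly, we define the induced invariants as the currents
\begin{equation}\label{ind}
C^{ind}_{g,n}=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}C_\Gamma(K,\dots,K)\Big|_{H_0^{\otimes n}}
\end{equation}
on $\oM_{g,n}$. The sum is over all stable graphs. By~\eqref{K}, the inputs at every vertex lie in $\ker G_-$.

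\begin{theorem}\label{t3}
Let $H$ satisfy the $1/12$-axiom and have a Hodge decomposition. For the system $C$ of Theorem~\ref{t1}, and for the system $C^{sm}$ constructed below, the current~\eqref{ind} is closed and represents the class
\begin{equation}\label{Om}
\Omega_{g,n}=\sum_\Gamma\frac{\xi_{\Gamma*}1}{|\Aut\Gamma|}\,\omega_\Gamma(K,\dots,K)\Big|_{H_0^{\otimes n}}.
\end{equation}
These classes form a cohomological field theory with unit $\Pi_01$. Its potential in genus $g$ is $F_g$.
\end{theorem}

Thus every relation among strata, including the WDVV and Getzler relations, gives an equation for the $F_g$. The last two assertions are essentially in~\cite{s}. The new point is that this theory is induced from Zwiebach invariants.

\subsection{The converse}
In the Appendix we construct a cyclic Hodge dGBV algebra $W$ of superdimension $24$ that satisfies the $1/12$-axiom. It contains an odd element $\xi$ with $G_-\xi=1+u$, where $u$ is nilpotent. We regard $\C$ as an algebra with zero operators and $\int1=1$.

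\begin{theorem}\label{t4}
A cyclic Hodge dGBV algebra $H$ satisfies the $1/12$-axiom if and only if the potentials $F_0,F_1$ of
$$\tilde H=\C\times\C\times(H\otimes W)$$
satisfy the Getzler relation for every Hodge decomposition of $\tilde H$. There are algebras $H$ for which these conditions fail.
\end{theorem}

\section{Strategy of proofs}

Axioms (Z3) and (Z4) express the residues of $C^{(k)}$ through the components of lower degree, so we proceed by induction on $k$. The simplest case is $k=1$. Here there is an obstruction in $H^2(\oM_{g,n})$, and it vanishes exactly when the $1/12$-axiom holds. For $k>1$ the residues are $\d$-exact, and the $\d\bar\d$-lemma shows that there is no obstruction.

Then we deform the logarithmic solution to a smooth one. The deformation allows us to compute the integrals for the smooth solution at the logarithmic end. For Theorem~\ref{t4} we change the Hodge decomposition in a way that preserves $F_0$ and changes $F_1$.

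\section{The simplest case of Theorem~\ref{t1}}

\subsection{Residues}
Write a logarithmic form as $\beta'+\vt(f)\wedge R$, where $\beta'$ and $R$ have no pole along $f=0$. Its residue there is $R|_{f=0}$. The operators $\e\Res$ are even, and they commute for different branches of $D$. Axioms (Z3) and (Z4) give
\begin{equation}\label{res}
\e\Res_{0_i}C=-\e\Res_{\infty_i}C=C\circ\e G_-^{(i)},\qquad
\e\Res_\Gamma C=C_\Gamma(\e G_-).
\end{equation}
The equations along the $0_i$ are equivalent to (Z3).

In a strict system $C^{(0)}$ is constant, so it equals $\omega$ by (Z4) and (Z6). Put $\delta_\Gamma=\xi_{\Gamma*}1/|\Aut\Gamma|$. Since $[0_i]-[\infty_i]=-\psi_i$, the residue divisor of $\e C^{(1)}_{g,n}$ must have the class
\begin{equation}
A_{g,n}=\sum_{\Gamma\text{ with one edge}}\omega_\Gamma(\e G_-)\,\delta_\Gamma-\sum_i(\omega_{g,n}\circ\e G_-^{(i)})\,\psi_i.
\end{equation}

\subsection{The obstruction}
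The class $A$ is an infinitesimal Givental deformation of $\omega$. The next lemma is known for correlators~\cite{s} and in genera $0$ and $1$~\cite{dsv}.

\begin{lemma}\label{lA}
The $1/12$-axiom is equivalent to $A_{1,1}=0$, and it implies $A_{g,n}=0$ for all $g,n$.
\end{lemma}

\begin{proof}
On $\oM_{1,1}$ we have $\deg\delta_\Gamma=1/2$ and $\deg\psi_1=1/24$. Hence
$$\deg A_{1,1}(a)=\tfrac12\str(\e G_-\circ a\cdot)-\tfrac1{24}\str(\e G_-(a)\cdot).$$
On $\oM_{0,4}$ all seven classes have degree $1$, and $A_{0,4}=0$ is Equation~\eqref{7t} paired with a fourth input.

Let $\Gamma$ have one edge. Then $\xi_\Gamma^*A_{g,n}$ is the sum, over the vertices $v$ of $\Gamma$, of $\omega_\Gamma(\Id)$ with $\omega$ replaced by $A$ at $v$. Indeed, the other branches of the boundary restrict to the boundary divisors of $\oM_\Gamma$. The normal bundle, of class $-\psi'-\psi''$, supplies the $\psi$-terms at the node.

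By induction on dimension, it remains to see that for $3g-3+n\ge2$ a class in $H^2(\oM_{g,n})$ killed by all $\xi_\Gamma^*$ is zero. By~\cite[Section~2]{ac}, the map $\bigoplus_\Gamma\xi_\Gamma^*$ is injective on $H^k$ for $k\le n-4$ if $g=0$, for $k\le2g-2$ if $n=0$, and for $k\le2g-3+n$ otherwise. This leaves the surfaces $\oM_{0,5}$ and $\oM_{1,2}$. Their $H^2$ is spanned by boundary curves, so Poincar\'e duality applies.
\end{proof}

In both cases (b) and (c), the differential of the current $\e C^{(1)}_{1,1}$ is given by its periods around the components of $D$. So it is a divisor of class $\pm A_{1,1}$, and this class vanishes. Hence each of (b) and (c) implies (a).

For illustration, let $\Delta(q)=q\prod(1-q^m)^{24}$ be the modular discriminant, and let $v$ be the tangent vector in the flat coordinate on the elliptic curve. Then the solution on $X_{1,1}$ is
$$C_{1,1}(a)=\str\bigl((1+\vt(\Delta(q)v^{12})G_-)\circ a\cdot\bigr),$$
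and (Z3) for this form is the $1/12$-axiom.

\section{General case of Theorem~\ref{t1}}

\subsection{Two lemmas}
Let $M$ be a product of moduli spaces of stable curves. Let $p\colon X\to M$ be the fiber product of the bundles $\mathbb P(\mathbb T_i\oplus\mathcal O)$ for some of the marked points.

We use the $\d\bar\d$-lemma on compact K\"ahler orbifolds, a consequence of Hodge theory~\cite{ba}: a $d$-closed current of pure type that is $d$-exact or $\d$-exact is $\bar\d\d$-exact. In particular,
\begin{equation}\label{zero}
\text{a $\d$-exact logarithmic form without residues is zero.}
\end{equation}

\begin{lemma}\label{lB}
Let $k\ge1$, and let $R$ be a logarithmic $(k-1)$-form on the normalization $\nu\colon\tilde D\to X$ of $D$. Suppose that at each intersection of two branches the two residues of $R$ are opposite. If $k=1$, suppose that $\nu_*R$ is cohomologous to zero. If $k>1$, suppose that $R$ is $\d$-exact. Then there is a unique $\d$-exact logarithmic $k$-form on $X$ with residue $R$.
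\end{lemma}

\begin{proof}
Let $f_1\cdots f_r=0$ be a local equation of $D$. For nonempty $I\subset\{1,\dots,r\}$, let $R_I$ be the prescribed iterated residue, pulled back under the coordinate projection. Put
$$\beta=\sum_{I\ne\emptyset}(-1)^{|I|-1}\bigwedge_{i\in I}\vt(f_i)\wedge R_I.$$
In its residue along $f_i=0$, the terms $I$ and $I\cup\{i\}$ cancel for $i\notin I$. So $\beta$ has residue $R$, and $\bar\d\beta=\nu_*R$ as currents.

Therefore $\nu_*R$ is $\bar\d$-closed. By hypothesis it is $d$-exact or $\d$-exact, so $\nu_*R=\bar\d\d\eta$ for a global $(k-1,0)$-current $\eta$. Locally $\d\eta-\beta$ is a $\bar\d$-closed $(k,0)$-current, hence a holomorphic form. Thus $\d\eta$ is the required form. It is unique by~\eqref{zero}.
\end{proof}

For $k=1$ this is the classical theorem of Weil and Kodaira.

\begin{lemma}\label{lC}
The maps $\sigma_\Gamma^*$ and $\pi^*$ preserve $\d$-exact logarithmic forms. A $\d$-exact logarithmic form that does not involve $v_i$ remains $\d$-exact when the $i$-th factor of $X$ is omitted.
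\end{lemma}

\begin{proof}
Let $\mathcal L^\bullet$ be the sheaf on $M$ of polynomials in $\log|f|^2$, $df/f$ and $dx_j$, where $f$ runs over the $q_e$ and $v_i$, with coefficients real-analytic on $M$. The logarithms are algebraically independent over these coefficients.

On stalks, $(\mathcal L^\bullet,\d)$ is the Koszul complex of the commuting operators $f\d_f$ and $\d_{x_j}$. With $\ell=\log|f|^2$ we have
$$f\d_f(f^m\ell^j)=mf^m\ell^j+jf^m\ell^{j-1}.$$
So each of these operators is surjective, by termwise integration of convergent series. Its kernel is the ring of the same kind without the corresponding holomorphic variable and its logarithm. Eliminating the variables one by one, we see that $\mathcal L^\bullet$ resolves the sheaf $\oO_M$ of antiholomorphic functions.

Hence a closed logarithmic $k$-form $\beta$ has a class $h(\beta)\in H^k(M,\oO_M)$. It does not change if we omit a variable $v_i$ absent from $\beta$. The maps $\sigma_\Gamma^*$ and $\pi^*$ are morphisms of these resolutions that extend the ordinary pull-back on $\oO$. So they commute with $h$.

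It remains to show that $\beta$ is $\d$-exact if and only if $h(\beta)=0$. Sections of $\mathcal L^\bullet$ are locally integrable on $X$. Moreover, $\d$ commutes with the passage to currents. Indeed, let $f=0$ be a branch of $D$. A test form in the Stokes formula contains $d\bar f$, and $df\wedge d\bar f$ vanishes on the tube $|f|=\delta$. So the boundary term is $O(\delta|\log\delta|^N)$.

We obtain a morphism from $p^{-1}\mathcal L^\bullet$ to the resolution of $\oO_X$ by $(\bullet,0)$-currents. Thus the $\d$-cohomology class of $\beta$ is $p^*h(\beta)$. Finally, $p^*$ is an isomorphism on $H^k(\oO)$, because $p$ is an iterated $\mathbb P^1$-bundle.
\end{proof}

\subsection{Construction}
Assume the $1/12$-axiom, and put $C^{(0)}=\omega$. Suppose that for all $(g,n)$ the components of degree less than $k$ are constructed. Suppose also that they are equivariant, satisfy~\eqref{res}, and are $\d$-exact in positive degree.

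Consider the right hand sides of~\eqref{res} in degree $k-1$. Since $G_-^2=0$, the first does not involve $v_i$, and the second does not involve $v',v''$. The second is also invariant under $\Aut\Gamma$. So they define a form $R$ on $\tilde D$.

Take two branches and apply $\e_1\Res$ and $\e_2\Res$ in either order. By induction, both orders give the contraction with $\e_1G_-$ and $\e_2G_-$ at the corresponding leaves or edges. This is the compatibility required in Lemma~\ref{lB}.

For $k=1$, the remaining hypothesis of Lemma~\ref{lB} is Lemma~\ref{lA}. For $k>1$, each term of $R$ is an exterior product of $\d$-closed currents, at least one of which is $\d$-exact. So $R$ is $\d$-exact on $\tilde D$, by the second part of Lemma~\ref{lC}. Now Lemma~\ref{lB} defines $C^{(k)}$, and its uniqueness part gives equivariance.

This also proves the uniqueness in Theorem~\ref{t1}.

\subsection{The axioms}
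Axioms (Z1), (Z3) and (Z6) hold by construction. Also $dC=0$ outside $D$, since $C$ is holomorphic and $\d$-closed. It remains to prove that
$$QC,\qquad \sigma_\Gamma^*C-C_\Gamma(\Id),\qquad \pi^*C_{g,n}-C_{g,n+1}(\dots,1)$$
vanish. They vanish in degree $0$, and by Lemma~\ref{lC} they are $\d$-exact in positive degree. Suppose that they vanish in degrees less than $k$ for all $(g,n)$. By~\eqref{zero}, it suffices to check that their components of degree $k$ have no residues.

For $QC$ this follows from~\eqref{res} and $[Q,G_-]=0$.

Consider the second form. Its residue along $0_i$, for a leaf $i$, is its component of degree $k-1$ composed with $\e G_-^{(i)}$, which is zero. Along $v'=0$ or $v''=0$, both terms have the residue $C_\Gamma(\e G_-)$. Now take a boundary divisor of $\oM_\Gamma$. It corresponds to a graph $\Gamma''$ with a second edge. Let $\Gamma'$ be obtained from $\Gamma''$ by contracting the first edge. The residue along one branch commutes with $\sigma^*$ along another. So we get $\sigma^*C_{\Gamma'}(\e G_-)-C_{\Gamma''}(\Id,\e G_-)$ in degree $k-1$, which is zero by induction.

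Consider the third form. It does not involve $v_{n+1}$, since $G_-1=0$. Its residues along the other $0_i$, and along the divisors that map to the boundary of $\oM_{g,n}$, vanish by~\eqref{res} and induction. There remains the divisor $q=0$ where the points $i$ and $n+1$ collide. Here $\pi^*v_i$ is $qv_i$ times a unit, so the first term has the residue $C_{g,n}\circ\e G_-^{(i)}$. The second term has the same residue, by~\eqref{two} and $G_-^2=0$.

So (a) implies (b). On inputs from $\ker G_-$, the form $C^{(k)}$ with $k>0$ is $\d$-exact on $\oM_{g,n}$ by Lemma~\ref{lC}. A closed form of pure type is $\d$-closed, and~\eqref{vl} follows. The implication from (a) to (c) is part of Theorem~\ref{t2}.

\section{Proof of Theorem~\ref{t2}}

\subsection{The deformation}
We introduce a parameter $t$ and include $dt\,\d_t$ in $d$. Put
$$\vt_t(f)=\frac1{2\pi}d\arg f+\frac1{2\pi i}d\bigl((1-t)\log|f|\bigr).$$
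This form is closed, $\vt_t(ff')=\vt_t(f)+\vt_t(f')$, and $\vt_t(-1)=0$. It restricts to the logarithmic $\vt$ at $t=0$ and to the smooth one at $t=1$.

For $k\ge0$, let $V_k(g,n)\subset(H^{\otimes n})^*$ be spanned by the functionals of parity $k$ of the form
$$\mu\circ G_-^{(i_1)}\cdots G_-^{(i_j)},\qquad Q\mu=0,\quad j\ge k-(3g-3+n).$$
Let $V=\bigoplus_kV_k$ be the external direct sum, with $V_k$ in degree $-k$. It has the following properties.
\begin{itemize}
\item Composition with $G_-^{(i)}$ maps $V_k$ to $V_{k+1}$.
\item Contraction with $\Id$ along an edge preserves the total degree. Indeed, the edge absorbs at most one $G_-$, and the dimension of the moduli space grows by one.
\item The splitting of bicomplexes $H=\C1\oplus H'$ splits $V$ into summands indexed by the set of unit inputs. Adding a unit input maps $V_k(g,n)$ to $V_k(g,n+1)$.
\item $C^{(k)}$ takes values in $V_k$, since the holomorphic form $\tilde C_{g,n}$ has degree at most $3g-3+n$.
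\end{itemize}

Let $\mathcal A\subset\mathcal E$ be the sheaves on $\oM_{g,n}$ of smooth and of admissible forms that do not involve the $v_i$. Here smooth means smooth on $\oK_{g,n}$. Let $\mathcal B$ be the sheaf of forms
$$\beta=\tilde\beta\circ\prod_i(1+\vt_t(v_i)G_-^{(i)}),\qquad
\tilde\beta\in\mathcal E[t,dt]\otimes V,\quad\tilde\beta|_{t=1}\in\mathcal A\otimes V.$$
It does not depend on the choice of the $v_i$, and $\beta\mapsto\tilde\beta$ commutes with $d$. Let $\mathcal N\subset\mathcal B$ consist of the forms that vanish at $t=0$ and are killed by all $P_e$.

\begin{lemma}\label{lD}
The complex of global sections of $\mathcal N$ is acyclic. The same holds for each summand of $V$.
\end{lemma}

\begin{proof}
The sheaves are fine and the complex is bounded, so it suffices to consider stalks in a chart.

Let $r=|q_e|$, and let $\phi=\phi(0)+r\phi_1(r)$ be smooth; the other variables are parameters. Then $\phi\log^jr$ is the image under $r\d_r$ of
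$$\phi(0)\frac{\log^{j+1}r}{j+1}+r\int_0^1\phi_1(rs)(\log r+\log s)^j\,ds.$$
So $r\d_r$ is surjective on the coefficients of admissible forms. Its kernel consists of the coefficients independent of $r$. Treating the radii one by one, we see that $\mathcal E$ is quasi-isomorphic to its subcomplex of forms not involving any $|q_e|$. By the usual Poincar\'e lemma, so is $\mathcal A$. Hence $\mathcal E/\mathcal A$ is acyclic.

The forms in $\mathcal E[t,dt]$ that vanish at $t=0$ form an acyclic complex. Evaluation at $t=1$ maps it onto $\mathcal E/\mathcal A$, so the kernel of this map is acyclic. After tensoring with $V$, this kernel contains $\mathcal N$ as a direct summand, namely the image of $\prod_e(1-P_e)$.
\end{proof}

We call a section $\beta$ of $\mathcal E[t,dt]$ \emph{tame} if for each branch $P_e\beta=\beta'+\vt_t(q_e)\wedge R_e$, where $\beta'$ and $R_e$ do not involve $q_e$. This property is preserved by $\pi^*$, since each $q_e$ pulls back to a monomial times a unit.

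\begin{lemma}\label{lE}
A tame form is locally integrable on $\oM_{g,n}$. If it is closed, then the differential of its current is the direct image of the forms $R_e$.
\end{lemma}

\begin{proof}
Write $\beta=\sum_IP_I\prod_{e\notin I}(1-P_e)\beta$. The term indexed by $I$ is a polynomial in the $\vt_t(q_e)$, $e\in I$. Its coefficients do not involve these $q_e$, and they are $O(\prod_{e\notin I}|q_e|\,|\log|q_e||^N)$ in the frame~\eqref{frame}. Such terms are integrable.

Apply the Stokes formula outside the tubes $|q_e|=\delta$ and let $\delta\to0$. By the same estimate, the only surviving boundary terms come from the angular part of $\vt_t(q_e)\wedge R_e$.
\end{proof}

\begin{proposition}\label{p}
There are closed sections $\cC_{g,n}$ of $\mathcal B$ of total degree $0$ that equal $C_{g,n}$ at $t=0$ and satisfy \textup{(Z1)--(Z6)} with $\vt=\vt_t$. They can be chosen so that for all reduced data the integral
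\begin{equation}\label{T}
\int\cC_{g,n}(a_1,\dots,a_n)\wedge\psi^{\mathbf d},
\end{equation}
which is a polynomial form in $t$, has no $dt$-term.
\end{proposition}

Note that (Z3) and (Z4) make $\cC$ tame on inputs from $\ker G_-$, with $\e R_e=\cC_\Gamma(\e G_-)$. So these integrals exist.

We prove the Proposition by induction on $3g-3+n$. The form $\cC_{0,3}$ is given by (Z6). The inductive step occupies the next three subsections.

\subsection{Components with a unit}
Put $\cC_{1,1}(1)=\str\Id$. Since $\str G_-=0$, this satisfies (Z4) and agrees with $C_{1,1}(1)$.

In all other cases we define a component with a unit input by (Z5). If there are two unit inputs, the result does not depend on which one we forget. This follows by induction if both points can be forgotten. For $(0,4)$ it follows from~\eqref{two}, where $w_1w_2$ does not depend on $z_3$. For $(1,2)$ it holds because $\cC_{1,1}(1)$ is constant.

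These components are closed equivariant sections of $\mathcal B$ and agree with $C$ at $t=0$. We check (Z4). If the vertex of $\Gamma$ carrying the forgotten point remains stable, then $\sigma^*\pi^*=\pi^*\sigma^*$, and we use induction.

Otherwise this vertex is a sphere carrying the forgotten point, a point $i$ and the node. Let $y$ be a coordinate on it, with the smoothing given by $xy=q$. Since $dx=-q\,dy/y^2$, the map $\sigma^*\pi^*$ replaces the $i$-th tangent vector by $-v'w$, where $w=v''v_i/y_i^2$. By (Z3), the factor $-w$ acts on the $i$-th input as $1+\vt_t(w)G_-$. By~\eqref{two}, this is the contraction with $\cC_{0,3}(\cdot,\cdot,1)$, as required.

\subsection{The component on $H'^{\otimes n}$}
The form $\cC_\Gamma(\Id)$ involves $v',v''$ only through the operator $1+\vt_t(v'v'')G_-$ at the edge. So in a chart (Z4) prescribes the values $\beta_e$ of $P_e\tilde\cC$. They take values in $V$ and are smooth at $t=1$. By induction $P_e\beta_{e'}=P_{e'}\beta_e$, since both are contractions over the same two-edge graph.

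Put $\beta_I=P_I\beta_e$ for any $e\in I$, and
$$\tilde\beta=\sum_{I\ne\emptyset}(-1)^{|I|-1}\beta_I+(1-t)\prod_e(1-P_e)\,\tilde C.$$
Then $P_e\tilde\beta=\beta_e$, $\tilde\beta|_{t=0}=\tilde C$, and $\tilde\beta|_{t=1}$ is smooth. We average the corresponding sections of $\mathcal B$ over the groups of the charts, and glue them by a partition of unity. This gives a global section $\beta$ of degree $0$ that satisfies (Z4) and equals $C$ at $t=0$.

The prescribed values are closed, so $d\beta$ is a section of $\mathcal N$. By Lemma~\ref{lD}, $d\beta=d\beta_0$ for a section $\beta_0$ of $\mathcal N$. We put $\cC_{g,n}=\beta-\beta_0$.

\subsection{Removing the $dt$-terms}
Consider reduced data with $n$ inputs from $Z$ and $m$ units. The monomial vanishes unless $2m\le3g-3+n+m$. So there are finitely many such monomials for each $(g,n)$, and none for unstable $(g,n)$.

By (Z5), the corresponding integral is $\int_{\mathcal M_{g,n}}\cC_{g,n}\wedge\tau$. Here $\tau$ is the fiber integral of the monomial, which is smooth on the open moduli space. Let $\tau_j$ be a homogeneous basis of the span of these forms. Choose compactly supported forms $\rho_j$ on $\mathcal M_{g,n}$ dual to the $\tau_j$.

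The coefficient of $dt$ in $\int\cC_{g,n}\wedge\tau_j$ is a polynomial in $t$ with values in the restriction of $V$ to $Z^{\otimes n}$. Lift its primitive to a polynomial $\mu_j(t)$ with values in the $H'^{\otimes n}$-summand of $V$, such that $\mu_j(0)=0$. Using local trivializations and a partition of unity, we obtain a section $\zeta$ of $\mathcal N$ of degree $-1$ that restricts to $\sum_j\rho_j\mu_j(t)$ on $Z^{\otimes n}$.

Replace $\cC_{g,n}$ by $\cC_{g,n}-d\zeta$. This removes the $dt$-terms and preserves the other conditions. So does averaging over $S_n$. Proposition~\ref{p} is proved.

\subsection{End of the proof}
Put $C^{sm}=\cC|_{t=1}$. This is a system of smooth Zwiebach invariants. By the definition of $V$, it is strict and satisfies the degree bound.

Apply Lemma~\ref{lE} to a reduced integral~\eqref{T}. Its differential is a sum of integrals of the forms $\cC_\Gamma(\e G_-)\wedge\xi_\Gamma^*\psi^{\mathbf d}$. The inputs at the node lie in $G_-H\subset Z$, and the Chern forms are compatible with gluing. So these are contractions of reduced integrals, and they have no $dt$-term. Hence~\eqref{T} does not depend on $t$.

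The argument respects the grading of $V$, and the components with $k>0$ vanish at $t=0$ by~\eqref{vl}. So they vanish at $t=1$. For non-reduced data we use (Z5) and integrate~\eqref{sd} along the fibers of $\pi$. This gives a linear combination of integrals with fewer points. The recursion stops at reduced data, at $(0,3)$, or at $C^{sm}_{1,1}(1)$, and in the last two cases the form is constant. Theorems~\ref{t1} and~\ref{t2} are proved.

\section{Proof of Theorem~\ref{t3}}

\subsection{The induced class}
Apply~\eqref{ind} to $\cC$. By Lemma~\ref{lE},
$$\e\,d\,\cC^{ind}=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\sum_{e}\cC_\Gamma(K,\dots,\e G_-,\dots,K),$$
where $\e G_-$ stands at the edge $e$. The inner sum is zero, since $G_-=-[Q,K]$ and all vertices and inputs are $Q$-closed. So the currents at $t=0$ and $t=1$ are closed and cohomologous.

At $t=0$, the terms with $C^{(0)}$ at all vertices give~\eqref{Om}. The sum of the other terms is $d$-closed and $\d$-exact. The same then holds for each of its components of pure type. By the $\d\bar\d$-lemma, this sum is $d$-exact.

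\subsection{Factorization}
Here we follow the idea of~\cite{s}. We recall the Givental action~\cite[Section~2]{ppz}. Let $R(z)=\Id+O(z)$ satisfy $R(z)R^*(-z)=\Id$ and $R(z)1=1$. Sum over stable graphs, with $\omega$ at the vertices, $R^{-1}(\psi_i)$ at the leaves, and
$$\frac{\Id-R^{-1}(\psi')R^{-1}(\psi'')^*}{\psi'+\psi''}$$
at the edges. The result is a cohomological field theory on $H$ with unit $1$.

By~\eqref{K} we can take $R=\Id+zK$. We get a theory $\hat\Omega$ with $K$ at the edges and $\Id-\psi_iK$ at the leaves. Its restriction to $H_0$ is $\Omega$.

Apply $\e Q$ to the inputs of $\hat\Omega$ and move it through the graphs. The result is the sum of all ways to replace one edge operator by $\e G_-$, or one leaf operator by $-\psi_i\e G_-$. This equals the sum over graphs in which $\omega$ is replaced by $A$ at one vertex. Indeed, the $\psi$-terms of $A$ at internal half-edges vanish, since $G_-K=0$. By Lemma~\ref{lA}, $Q\hat\Omega=0$.

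The bivector of $\Id-\Pi_0=[Q,G_+]$ and the vector $1-\Pi_01$ are $Q$-exact. So on inputs from $H_0$ we may replace $\Id$ by $\Pi_0$ in the factorization axiom, and $1$ by $\Pi_01$ in the unit axiom. Finally, only trivalent graphs with vertices of genus $0$ contribute to $\int\Omega_{g,n}$, and they give $F_g$. Theorem~\ref{t3} is proved.

\section{Proof of Theorem~\ref{t4}}

\subsection{Tensor products}
The tensor product of two cyclic Hodge dGBV algebras is again such an algebra, with the Hodge decomposition $G_+\otimes\Id+\Pi_0\otimes G_+$. Since supertraces are multiplicative and $\alpha_W=0$,
\begin{equation}\label{tens}
\alpha_{H\otimes W}(h\otimes w)=\alpha_H(h)\str(w\cdot).
\end{equation}
So if $\alpha_H=0$, then $\tilde H$ satisfies the $1/12$-axiom, and the Getzler relation follows from Theorem~\ref{t3}.

Conversely, let $\alpha_H(h)\ne0$ for an odd $h\in H$. In $H\otimes W$ put
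$$s=G_-(h\otimes\xi)=G_-h\otimes\xi-h\otimes(1+u),\qquad y=Qs.$$
The element $y$ is even and is killed by $Q$ and $G_-$. It is orthogonal to $\ker Q+\ker G_-$. By~\eqref{K}, \eqref{tens} and $G_-s=0$,
\begin{equation}\label{lambda}
\lambda:=\str(K\circ y\cdot)=\str(G_-\circ s\cdot)=\alpha_{H\otimes W}(s)=-24\,\alpha_H(h)\ne0.
\end{equation}

\subsection{A new Hodge decomposition}
Let $e_1,e_2$ be the units of the two factors $\C$. Put $e=e_1-e_2$ and
$$N(x)=(e,x)y-(y,x)e.$$
This operator is skew-adjoint, commutes with $Q$ and $G_-$, and satisfies $NK=KN=0$. So conjugation by $\exp N$ gives a new Hodge decomposition of $\tilde H$ with the same $K$.

The new space $\tilde H_0$ is the orthogonal sum of $(H\otimes W)_0$ and the lines spanned by $e_1+y$ and $e_2-y$. Both vectors have scalar square $1$. Let $T_1,T_2$ be the coordinates along these lines, and let $E$ be a general element of $(H\otimes W)_0$. The sum over rooted trees in $H\otimes W$ is the formal solution of
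\begin{equation}\label{gamma}
\gamma=E+(T_1-T_2)y+\tfrac12K(\gamma^2).
\end{equation}
Summing over the trees with one distinguished leaf, and over the graphs with one loop, we get
\begin{gather*}
\frac{\d F_0}{\d T_1}=\frac{T_1^2}2+\frac12\int y\gamma^2,\\
F_1=\sum_{k\ge1}\frac{\str\bigl((K\circ\gamma\cdot)^k\bigr)}{2k}=-\frac12\log\sdet(\Id-K\circ\gamma\cdot).
\end{gather*}
By~\cite[Lemma~1]{ls}, which does not use the $1/12$-axiom, $G_-(\gamma^2)=-2Q\gamma$. Hence $QG_-(\gamma^2)=0$. Since $y$ lies in the image of $QG_-$, we obtain $\int y\gamma^2=0$. So $\d F_0/\d T_1=T_1^2/2$.

\subsection{The contradiction}
In the notation of~\cite{ls}, the Getzler relation is
$$12\Delta_{2,2}-4\Delta_{2,3}-2\Delta_{2,4}+6\Delta_{3,4}+\Delta_{0,3}+\Delta_{0,4}-2\Delta_b=0.$$
Put $\d/\d T_1$ at all four marked points. Each of the last five terms contains a derivative of $\d F_0/\d T_1$ of order at least three, so it vanishes. The first two cycles consist of $3$ and $12$ strata, and each stratum gives $\d^2F_1/\d T_1^2$. So the relation becomes $-12\,\d^2F_1/\d T_1^2=0$.

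Set $E=0$ and $T_2=0$. If the relation holds, then $F_1=\lambda T_1/2$, that is,
$$\sdet(\Id-K\circ\gamma\cdot)=e^{-\lambda T_1}.$$
But~\eqref{gamma} is a polynomial system with invertible Jacobian at the origin. So $\gamma$, and with it the left hand side, is an algebraic function of $T_1$. This contradicts~\eqref{lambda}.

Algebras with $\alpha_H\ne0$ are given in the Appendix, so Theorem~\ref{t4} is proved. Note that $N(1)=0$. Thus the counterexamples obtained from these algebras also respect the convention of~\cite{lss} that the unit lies in $\tilde H_0$.

\appendix

\section{An algebra of superdimension $24$}

\subsection{Construction}
Let $c\ge1$ be an integer. Put $B=\C1\oplus\mathfrak m$ with $\mathfrak m^2=0$, where
$$\mathfrak m=\langle\xi,Q\xi,u,Qu\rangle\oplus\C^{c-1}.$$
Here $\xi$ is odd, while $u$ and $\C^{c-1}$ are even. The operator $Q$ acts as the notation indicates and kills $B_0=\C1\oplus\C^{c-1}$. Put
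$$G_-\xi=1+u,\qquad G_-Q\xi=-Qu,$$
and let $G_-$ kill $u$, $Qu$ and $B_0$. Then $B$ is a bicomplex and $Q$ is a derivation.

Equation~\eqref{7t} is trivial if one input is $1$. If all inputs lie in $\mathfrak m$, each of its terms is zero. Finally,
$$B=B_0\oplus\langle\xi,Q\xi,G_-\xi,QG_-\xi\rangle.$$
We let $G_+$ send $Q\xi$ to $\xi$ and $QG_-\xi$ to $G_-\xi$, and kill $B_0$, $\xi$ and $G_-\xi$.

Let $W_c=B\oplus B^*$ be the square-zero extension of $B$ by its dual module, with $\int(b+\mu)=\mu(1)$. Extend $Q$ and $G_\pm$ to $B^*$ by the adjointness rules. After pairing with one more input, the Leibniz rule and~\eqref{7t} become symmetric multilinear identities. They are trivial unless exactly one input lies in $B^*$, and in that case they follow from the identities in $B$. The properties of $G_+$ pass to the dual. So $W_c$ is a cyclic Hodge dGBV algebra of superdimension $2c$.

\subsection{The $1/12$-axiom}
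Both supertraces in the axiom vanish for $h\in\C1\oplus B^*$. For $h\in\mathfrak m$, let $l(h)$ be the coefficient of $1$ in $G_-h$.

On $B$, the operator $G_-\circ h\cdot$ sends $1$ to $G_-h$ and kills $\mathfrak m$. So its supertrace is $l(h)$. By self-adjointness, $B^*$ contributes the same amount. On the other hand, multiplication by $G_-h$ is the sum of $l(h)\Id$ and a nilpotent operator. Therefore
$$\str(G_-\circ h\cdot)=2\,l(h),\qquad\str(G_-(h)\cdot)=2c\,l(h).$$
Since $l(\xi)=1$, the $1/12$-axiom holds if and only if $c=12$. We put $W=W_{12}$. The algebras $W_c$ with $c\ne12$ violate the axiom.

\end{document}
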